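# The exact low-concentration exponent of floating particles in a compressible random flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coarse-grained concentration $c_r$ of particles floating on a turbulent fluid has an algebraic distribution in the depleted regions. We determine this distribution, to logarithmic accuracy, for a class of two-dimensional Gaussian flows that are white in time. The class includes turbulence with compressibility $1/2$ and an arbitrary spectrum, subjected to a uniform random strain of any strength. If $\mathcal C<1/2$ is the total compressibility, then at every scale $r$ the probability that $c_r\le c$ is $c^{1+\kappa+o(1)}$ as $c\to0$, with $1+\kappa=(1+2\mathcal C)/\sqrt{8\mathcal C}$. We also obtain in closed form the scale-dependent crossover to this law. No isotropic white-in-time flow of the same compressibility has a larger exponent.

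## 1. Introduction

Consider a small circle drawn on the surface of a stirred tank, and trace the fluid inside it backward in time. If the surface motion preserved area, the traced region would keep its area, and the circle would hold the average number of floaters. Now let the fluid well up and sink. The area of the region then fluctuates, and the circle is nearly empty whenever that area ends up small. The strength of the effect is set by the compressibility $\mathcal C=\langle(\nabla\cdot v)^2\rangle/\langle|\nabla v|^2\rangle$, which is close to $1/2$ on a turbulent free surface [1].

Larkin, Bandi, Pumir and Goldburg [2] measured the probability distribution function (PDF) of the Lagrangian concentration $c_r$ at scale $r$. They found $\Pi(c_r)\propto c_r^{-\beta_r}$ over about two decades, with $\beta_r\approx0.8$ at dissipative scales, falling to $0.5$ in the inertial range. This law cannot continue to $c_r=0$, since the corresponding Eulerian PDF would not be normalizable. Their data suggested a final wing $\Pi\propto c_r$, and they left the theory of the depleted regions open.

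Several later or related works bear on this question. Bec, Gawędzki and Horvai [3] used a scaling argument to predict the small-$r$ exponents of the mass moments in a white-in-time flow. These exponents lie on an ellipse. Wilkinson, Pradas, Huber and Pumir [4] named the low-density power the lacunarity exponent and computed it for one-dimensional maps with folds. For surface flows they suggested that the traced region loses area until it becomes too long for the flow to act on it linearly. Cucurull, Pradas and Wilkinson [5] noted that the calculation in [4] needs non-invertible dynamics. They treated void sizes approximately in an invertible baker-type map and left flows for future work. On the rigorous side, the area of a transported set is known to be a martingale [6,7], and the positivity of its limit has been studied [8]. We know of no earlier determination of the low-density exponent for a smooth chaotic flow.

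Our main result is an exact value for this exponent, together with the crossover leading to it. The linearized flow supplies one way of emptying a disc. The difficulty is to show that no evolution of a long, folded region does so with higher probability. We prove this for the class of flows defined below, and show that it can fail outside that class. The proof borrows three general ideas: the comparison of pair separations with the linearized flow [9], size-biasing of a martingale [10], and the squeezing of discs by a radial drift [11].

## 2. Model

The velocity in the plane is $v(x,t)=u(x,t)+\Sigma(t)x$. The turbulent field $u$ and the incompressible strain $\Sigma$ are independent, centered, Gaussian and white in time, as in the Kraichnan model [12]:

$$\langle u_i(x,t)u_j(0,0)\rangle=\delta(t)\int_0^\infty\! dk\oint\frac{d\hat k}{2\pi}\Big[E_{\rm pot}(k)\hat k_i\hat k_j+E_{\rm sol}(k)(\delta_{ij}-\hat k_i\hat k_j)\Big]e^{ik\hat k\cdot x},$$

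$$\langle\Sigma_{ij}(t)\Sigma_{kl}(0)\rangle=\sigma\,\delta(t)\,(3\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk}).$$

The spectra are nonnegative integrable functions with all moments finite, so any inertial range with a viscous cutoff is allowed. We choose the unit of time so that

$$\sigma+\tfrac18\int k^2(E_{\rm pot}+E_{\rm sol})\,dk=1,\qquad\text{whence}\qquad \mathcal C=\tfrac18\int k^2E_{\rm pot}\,dk .$$

We assume $0<\mathcal C<1/2$, the range in which the flow is compressible and chaotic. The exact results require

$$E_{\rm sol}\le E_{\rm pot},\qquad \sigma<2(1-2\mathcal C).\tag{H}$$

The first inequality forces $\sigma\ge1-2\mathcal C>0$. The second is automatic when $\mathcal C<1/3$.

The main example is $E_{\rm sol}=E_{\rm pot}$. The two components of $u$ are then independent, and $u$ alone has the free-surface compressibility $1/2$. Here $\sigma=1-2\mathcal C$, so (H) holds for every spectrum and every $\mathcal C\in(0,1/2)$.

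**Concentration.** The velocity generates a flow of smooth diffeomorphisms with independent increments, and local suprema of its derivatives have all moments [13]. The Itô and Stratonovich equations for the trajectories coincide, and the backward flow $\phi_t$ has the same law as the forward one. Let $J_t=\det\nabla\phi_t$. For a probability measure $\mu$,

$$W_t(\mu)=\int J_t\,d\mu$$

is a positive martingale of mean one, with a limit $W_\infty(\mu)$. For floaters seeded uniformly in the distant past, the Eulerian concentration is $n_r=W_\infty(\mu_r)$, where $\mu_r$ is uniform on a disc of radius $r$.

As in [2], we obtain the Lagrangian distribution by weighting with the concentration:

$$P(c_r\le c)=\langle n_r;\,n_r\le c\rangle .$$

The semicolon restricts an average to an event. Under (H), Eq. (8) below gives $\langle n_r\rangle=1$.

**Linearized flow.** For a unit vector $e$, the pair $(\ln J_t,\ln|\nabla\phi_t e|)$ is a Brownian motion [6,7]. Its drifts are $-4\mathcal C$ and $1-2\mathcal C$, its variance rates are $8\mathcal C$ and $1+2\mathcal C$, and its covariance rate is $4\mathcal C$. Hence

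$$\langle J_t^{-p}|\nabla\phi_te|^{-s}\rangle=e^{t\Lambda(p,s)},\qquad \Lambda=\mathcal C(2p+s+1)^2+\tfrac12(1-s)^2-\mathcal C-\tfrac12 .\tag{1}$$

The curve $\Lambda=0$ is the ellipse of [3] in other variables. Its lower arc is

$$s(p)=\frac{1-2\mathcal C-4\mathcal Cp-\sqrt{(1+2\mathcal C)^2-8\mathcal C(1+p)^2}}{1+2\mathcal C}.$$

It ends on the right at $p=\kappa$, where $s=1-\sqrt{2\mathcal C}<1$. Table I lists the exponents we use. Note that $\Lambda(0,b)<0$ exactly when $0<b<D_2$.

*Table I. Exponents of the model. The first two are known [3].*

| Quantity | Value |
|---|---|
| Exponent of $\langle c_r\rangle\sim r^{-\alpha}$ | $\alpha=8\mathcal C/(1+2\mathcal C)$ |
| Correlation dimension | $D_2=2-\alpha$ |
| Low-concentration exponent | $\kappa=(1+2\mathcal C)/\sqrt{8\mathcal C}-1$ |

**Steps.** We often cut time into steps of length $h$. We write $f$ for the map over one step in coordinates centered on a tagged trajectory, so that $f(0)=0$, and set $A=\nabla f(0)$ and $j=\det A$.

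Let $M_t$ be the linear flow of the strain alone. Moving the starting point by $z$ replaces $u(x,t)$ by $u(x+M_tz,t)$, which has the same law given $\Sigma$. The successive pairs formed by $f$ and the strain during its step are therefore independent and identically distributed.

Their law is invariant under rotations. If $\varphi$ is the angle between $e$ and the direction most stretched by $A$, then $|Ae|\ge\|A\||\cos\varphi|$. Thus

$$\oint\frac{de}{2\pi}\,|Ae|^{-a}\le K_a\|A\|^{-a},\qquad 0<a<1.\tag{2}$$

Throughout, $K$ denotes constants that may change from line to line.

## 3. Results

We begin with the negative moments and then give the distribution. Put $X=\ln(1/c)$, $Y=\max(0,\ln(1/r))$ and

$$\Psi(X,Y)=\sqrt{(1+2\mathcal C)\Big[\frac{X^2}{8\mathcal C}+\Big(Y+\frac X2\Big)^2\Big]}-Y=X+\max_{\Lambda(p,s)\le0}(pX-sY).\tag{3}$$

The second equality follows from (1) and the Cauchy–Schwarz inequality.

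**Theorem.**

(i) *Assume (H). For every $r>0$, the moment $\langle n_r^{-p}\rangle$ is finite for $0<p<\kappa$ and infinite for $p>\kappa$. In the first case it equals $r^{-s(p)+o(1)}$ as $r\to0$.*

(ii) *Assume (H). As $|X|+Y\to\infty$, with $r$ bounded above and $X\ge-\alpha Y/2$,*

$$\ln P(c_r\le c)=-\Psi(X,Y)+o(|X|+Y).\tag{4}$$

*For every fixed $r$, as $c\to0$,*

$$P(n_r\le c)=c^{\kappa+o(1)},\qquad P(c_r\le c)=c^{1+\kappa+o(1)}.\tag{5}$$

(iii) *Without (H), and in particular for $\sigma=0$, one still has $P(n_r\le c)\ge c^{\kappa+o(1)}$. For every $\kappa'>0$ there are flows with the same $\mathcal C$ for which $P(n_r\le c)\ge c^{\kappa'}$ at all small $c$.*

The upper bound in (5) rests on two facts. A concentrated region spreads out before it loses much area (Lemma 2). A widely spread region loses area only at a negligible rate (Lemma 3). Both follow from estimates on pairs of trajectories.

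### Pairs of trajectories

Let $R_t=|\phi_t(x)-\phi_t(y)|$.

**Lemma 1.** *Assume (H). There is a function $g(R)$, bounded above and below by positive multiples of $1+R^{-\alpha}$, such that for all $p,s,b\ge0$,*

$$\langle J_t(x)^{-p}R_t^{-s}\rangle\le e^{t\Lambda(p,s)}R_0^{-s},\tag{6}$$

$$\langle J_t(x)J_t(y)\,g(R_t)R_t^{-b}\rangle\le e^{t\Lambda(0,b)}g(R_0)R_0^{-b}.\tag{7}$$

*Proof.* Write $\mathsf J_n$ for the Bessel functions at $kR$. The longitudinal and transverse velocity increments have variance rates

$$B_L=\sigma R^2+\int\big[(E_{\rm pot}+E_{\rm sol})(1-\mathsf J_0)+(E_{\rm pot}-E_{\rm sol})\mathsf J_2\big]dk,$$

$$B_N=3\sigma R^2+\int\big[(E_{\rm pot}+E_{\rm sol})(1-\mathsf J_0)-(E_{\rm pot}-E_{\rm sol})\mathsf J_2\big]dk .$$

The drift of $\ln R$ is $(B_N-B_L)/2R^2$. Since $\mathsf J_2\le k^2R^2/8$ and $E_{\rm sol}\le E_{\rm pot}$, this drift is at least $1-2\mathcal C$, its value at $R=0$.

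The noise in $p\ln J(x)+s\ln R$ is $p\,\nabla\cdot v+s\,e\cdot\delta v/R$, where $\delta v$ is the velocity increment and $e$ the direction of separation. For one Fourier mode, $\delta v/R$ is the derivative along $e$ at the first point multiplied by $(e^{i\vartheta}-1)/i\vartheta$, with $\vartheta=kR\,\hat k\cdot e$. This factor has modulus at most one.

A potential mode thus has amplitude at most $k[p+s(\hat k\cdot e)^2]$, its value at $R=0$. A solenoidal mode enters only through $\delta v$, so its amplitude is also largest at $R=0$. The contribution of the strain does not depend on $R$. By Itô's formula, the relative drift of $J^{-p}R^{-s}$ is at most $\Lambda(p,s)$. This proves (6).

For (7), set $\psi=\int k\mathsf J_1E_{\rm pot}\,dk$. This is the covariance rate of $e\cdot\delta v$ with the divergence at either point. The two divergences have covariance rate

$$\Gamma=\int k^2\mathsf J_0E_{\rm pot}\,dk=(R\psi)'/R .$$

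The Bessel recurrences give $B_N=(RB_L)'-2R\psi$. The generator of $R$, and the generator weighted by $J(x)J(y)$, are therefore

$$\mathcal L_0F=\frac{(RB_LF')'}{2R}-\psi F',\qquad \mathcal L_1F=\mathcal L_0F+2\psi F'+\Gamma F=\frac{[R(B_LF'+2\psi F)]'}{2R}.$$

With $g=\exp\int_R^\infty2\psi/B_L$ we get $\mathcal L_1(gF)=g\mathcal L_0F$. The first part of the proof gave $\mathcal L_0R^{-b}\le\Lambda(0,b)R^{-b}$, so (7) follows.

The integral defining $g$ converges at infinity because $\psi$ is bounded and $B_L\ge\sigma R^2$. Near zero, $2\psi/B_L=\alpha/R+O(R)$. These facts give the bounds on $g$. ∎

One consequence is that $W_t$ converges exponentially fast. Its quadratic variation grows at the rate $\iint J(x)J(y)\Gamma(R)\,d\mu\,d\mu$, and $|\Gamma|\le K\min(1,R^{-1/2})$. Apply (7) with $0<b<\min(1/2,D_2)$, for which $gR^{-b}$ is locally integrable in the plane. If $\mu$ has density at most $D$, with $D\ge1$, we obtain

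$$\langle(W_\infty-W_t)^2\rangle\le KDe^{-\gamma t},\qquad \gamma=-\Lambda(0,b)>0.\tag{8}$$

### Spreading a concentrated region

Assume (H), and fix $p>0$ and $s<1$ with $\Lambda(p,s)<0$. By (1), $0<s<D_2$. The second inequality in (H) lets us fix $a\in(s,1)$ so close to one that

$$\chi:=4\mathcal C-a(1+2\mathcal C)+\sigma a^2/2<0.\tag{9}$$

Put $\zeta=s/a$. We measure how concentrated $\mu$ is by

$$I_b(\mu)=\iint|x-y|^{-b}d\mu\,d\mu,\qquad I=I_a+I_s .$$

We bound the area from below by discarding parts of it. An *extraction* at a stopping time $\tau$ is a weight $0\le w(x)\le J_\tau(x)$ determined by the flow up to $\tau$. Its mass is $m=\int w\,d\mu$, and its outcome $\mu'$ is the image of $w\mu/m$ under $\phi_\tau$. Then

$$W_{\tau+t}(\mu)\ge m\,W'_t(\mu'),$$

where $W'$ is computed with the independent flow after $\tau$.

**Lemma 2.** *For every $\delta>0$ and every $\mu$ with $I(\mu)<\infty$, there is an extraction at an almost surely finite time with $I(\mu')\le\delta$ and*

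$$\langle m^{-p}\rangle\le K\big[1+(I_a(\mu)/\delta)^\zeta+I_s(\mu)/\delta\big].$$

*The constant $K$ does not depend on $\delta$ or $\mu$.*

*Proof.* Tag a point $x$. Let

$$U_n=\int|\phi_{nh}(x)-\phi_{nh}(y)|^{-a}\mu(dy),$$

and define $V_n$ in the same way with exponent $s$. Write $\langle\cdot\rangle_n$ for the average given the first $n$ steps, and $j$ for the Jacobian of the next step. We claim that, for a suitable $h$,

$$\langle j^{-p}V_{n+1}\rangle_n\le\tfrac12V_n,\qquad \langle j^{-p}U_{n+1}^\zeta\rangle_n\le\tfrac12U_n^\zeta+KV_n^\zeta.\tag{10}$$

The first inequality follows from (6) for large $h$. For the second, we split the integral according to whether the current separation $z$ has $|z|\le\rho$ or $|z|>\rho$, and use subadditivity of the power $\zeta$.

In the near part, first replace $f(z)$ by $Az$. Averaging over rotations, with Jensen's inequality and (2), bounds this part by

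$$K_a^\zeta\,\langle j^{-p}\|A\|^{-s}\rangle\,U_n^\zeta\le K_a^\zeta e^{h\Lambda(p,s)}U_n^\zeta .$$

This is at most $U_n^\zeta/4$ for large $h$, which we now fix.

The error $(|f(z)|/|z|)^{-a}-(|Az|/|z|)^{-a}$ tends to zero as $z\to0$. Its moments are bounded by (6), so it also tends to zero in $L^1$. By Hölder's inequality it contributes at most $U_n^\zeta/4$ when $\rho$ is small.

In the far part, $|z|^{-a}\le\rho^{s-a}|z|^{-s}$. Hölder's inequality and (6) bound this part by $KV_n^\zeta$. This proves (10).

Next choose $\omega<1$ with $\frac34\omega^{-p-2}<1$. For a number $d>0$ fixed below, put

$$\Phi_n=\Big(\frac{U_n}{d\omega^n}\Big)^\zeta+\frac{V_n}{d\omega^n}.$$

By (10), $\langle j^{-p}\Phi_{n+1}\rangle_n\le\omega^{-1}(\frac12\Phi_n+K\Phi_n^\zeta)$. This is at most $\frac3{4\omega}\Phi_n$ whenever $\Phi_n$ exceeds a constant $\Phi_*\ge1$ that does not depend on $d$.

Let $\nu(x)$ be the first $n$ with $\Phi_n\le\Phi_*$. Iterating, and then taking one further step, gives

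$$\langle J_{nh}^{-p};\nu>n\rangle\le\Big(\frac3{4\omega}\Big)^n\Phi_0,\qquad \langle J_{nh}^{-p};\nu=n\rangle\le K\Big(\frac3{4\omega}\Big)^n(1+\Phi_0).\tag{11}$$

Since $J_t\to0$ almost surely, the first bound shows that $\nu(x)$ is almost surely finite for $\mu$-almost every $x$.

The numbers $q_n=(1-\omega)\omega^n$ sum to one, so there is a first $n$ with $\mu\{\nu=n\}\ge q_n$. We stop at that step. Define $w_0$ by letting $w_0^{-p}$ be twice the $\mu$-mean of $J_{nh}^{-p}$ over $\{\nu=n\}$. Take $w=w_0$ on the set $\{\nu=n,\ J_{nh}\ge w_0\}$, and $w=0$ elsewhere. By Markov's inequality, this set has measure at least $q_n/2$. Hence

$$I(\mu')\le\frac{2(\Phi_*^{1/\zeta}+\Phi_*)\,d}{1-\omega},\qquad m^{-p}\le\Big(\frac2{q_n}\Big)^{p+1}\int_{\nu=n}J_{nh}^{-p}\,d\mu .$$

Choose $d$ so that the first bound equals $\delta$. Sum the second bound over all $n$ and average it using (11). The series converges by the choice of $\omega$. Finally, $\int\Phi_0\,d\mu\le(I_a/d)^\zeta+I_s/d$. ∎

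### Retaining the area of a spread region

**Lemma 3.** *Let $\theta\in(0,1)$ and $\varepsilon>0$. There are arbitrarily large times $T$, each with a $\delta>0$, such that every $\mu$ with $I(\mu)\le\delta$ has an extraction at time $T$ satisfying*

$$\big\langle m^{-p}\,(1+I(\mu')/\delta)^\theta\big\rangle\le e^{\varepsilon T}.$$

*Proof.* We first construct the weight, then bound $I(\mu')$, and then bound $m$.

*The weight.* Let $\langle\cdot\rangle_*$ denote the average weighted by the Jacobian of the tagged trajectory. The steps remain independent under this weighting. The law of $\Sigma$ is unchanged, because $\langle j\,|\,\Sigma\rangle=1$. For one step define the rotation-invariant quantities

$$\xi=\ln(j\|A\|^{-a}),\qquad\bar\xi=\langle\xi\,|\,\Sigma\rangle_* .$$

Both have all exponential moments, since $|Ae_1|\le\|A\|\le|Ae_1|+|Ae_2|$ for an orthonormal basis $e_1,e_2$.

We have $\xi\le\ln j-a\ln|Ae|$. By Girsanov's theorem, under the weighting the right side equals $[4\mathcal C-a(1+2\mathcal C)]h$ plus two stochastic integrals.

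- The first is against the recentered field $u$, which is independent of $\Sigma$. It averages to zero given $\Sigma$.
- The second is $-a\int e_t\cdot\Sigma e_t\,dt$, where $e_t$ is the direction of the stretched vector. Conditioning on $\Sigma$ replaces $e_t\otimes e_t$ by its average given the strain up to time $t$. By convexity, the result is a martingale with variance rate at most $\sigma a^2$.

Therefore

$$\langle e^{\bar\xi}\rangle_*\le e^{\chi h}.\tag{12}$$

Choose the step length anew so that $K_ae^{\chi h}\le1/2$, which is possible by (9). For $T=Nh$ set

$$Z_n(x)=\sum_{i=1}^n(\xi_i-\bar\xi_i),\qquad w(x)=J_T(x)\exp\Big(-\max_{0\le n\le N}Z_n(x)\Big).$$

Since $Z_0=0$, we have $w\le J_T$.

*The bound on $I(\mu')$.* Let $G(R)=R^{-a}+R^{-s}$. As $z\to0$,

$$\frac{\langle je^{\bar\xi-\xi}\det\nabla f(z)\,G(|f(z)|)\rangle}{G(|z|)}\longrightarrow\Big\langle e^{\bar\xi}\,\frac{\|A\|^a}{|Ae|^a}\Big\rangle_*\le K_ae^{\chi h}\le\frac12 .$$

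The limit is justified because every factor has uniformly bounded moments, by (1) and (6). The inequality uses (2) and (12).

The left side is thus at most one for $|z|\le\rho$, with $\rho$ small. For any pair $x,y$, the sequence

$$J_{nh}(x)J_{nh}(y)\,e^{-Z_n(x)}\,G(R_{nh})$$

is then a supermartingale up to the first step at which $R_{nh}>\rho$.

From that step on we use (7) with $b=s$ and $b=D_2$, for both of which $\Lambda(0,b)\le0$. The function $g(R)(R^{-s}+R^{-D_2})$ is at least $G/K$ everywhere, and at most $KG$ for $R\ge\rho$. Hence

$$\langle J_t(x)J_t(y)G(R_t)\rangle\le KG(R_0)\qquad\text{for all }t\text{ when }R_0\ge\rho .$$

Now $w(y)\le J_T(y)$, and $w(x)\le J_T(x)e^{-Z_n(x)}$ for every $n\le N$. Joining the two estimates gives $\langle w(x)w(y)G(R_T)\rangle\le KG(R_0)$. After integration over $x$ and $y$,

$$\langle m^2I(\mu')\rangle\le KI(\mu)\le K\delta,\tag{13}$$

with $K$ independent of $N$ and $\delta$.

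*The bound on $m$.* The conditional mean $\bar w=\langle w(x)\,|\,\Sigma\rangle$ does not depend on $x$. Given $\Sigma$, and under the weighting, $Z_n$ is a sum of independent centered terms. Call their conditional standard deviations $b_i$. The inequalities of Jensen and Doob give, for any $B>0$,

$$-\ln\bar w\le2\Big(\sum_ib_i^2\Big)^{1/2}\le2B\sqrt N+2\sum_ib_i\mathbf 1_{b_i>B}.$$

The $b_i$ are independent and identically distributed. They have all exponential moments, since $\cosh(tb_i)\le\langle\cosh(t\xi_i)\,|\,\Sigma\rangle_*$. Taking $B$ large shows that

$$\langle\bar w^{-q}\rangle=e^{o(N)}\qquad\text{for every }q>0.\tag{14}$$

Now fix $N$. Given $\Sigma$, the weight $w(z)$ is the functional $w(0)$ evaluated on the shifted field $u(x+M_tz,t)$. By the Riemann–Lebesgue lemma, linear functionals of the original and shifted fields decorrelate as $|z|\to\infty$. Wick's formula extends this to polynomials, and approximation extends it to all square-integrable functionals. So the covariance of $w(0)-\bar w$ and $w(z)-\bar w$ tends to zero.

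If $I(\mu)\le\delta$, the pairs closer than $R$ have $\mu\otimes\mu$ measure at most $R^s\delta$. It follows that $m\to\bar w$ in $L^2$ as $\delta\to0$, uniformly in $\mu$. Jensen's inequality also gives $\langle m^{-q}\rangle\le\langle w^{-q}\rangle<\infty$ for all $q$. By uniform integrability, $\langle m^{-q}\rangle\to\langle\bar w^{-q}\rangle$, again uniformly in $\mu$.

Finally, Hölder's inequality and (13) give

$$\big\langle m^{-p}(1+I(\mu')/\delta)^\theta\big\rangle\le\langle m^{-p}\rangle+K^\theta\big\langle m^{-(p+2\theta)/(1-\theta)}\big\rangle^{1-\theta}.$$

By (14), this is at most $e^{\varepsilon T}$ if $N$ is large and $\delta$ is then taken small. ∎

### Upper bounds

Choose $\theta<1$ with $\Lambda(p/\theta,s)<0$. Lemma 2 with exponent $p/\theta$, followed by Jensen's inequality, gives an extraction with

$$I(\mu')\le\delta,\qquad \langle m^{-p}\rangle\le K(1+I(\mu)/\delta)^\theta .$$

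Since this $K$ does not depend on $\delta$, we may take $T$ in Lemma 3 so large that $K\le e^{\varepsilon T}$, and use the corresponding $\delta$.

Call an application of Lemma 3 followed by this extraction a cycle. A cycle starts and ends with $I\le\delta$ and lasts at least $T$. Its mass factor satisfies $\langle m^{-p}\rangle\le e^{2\varepsilon T}$, whatever the past.

Starting from any $\mu$, apply Lemma 2 once and then run $\lceil t/T\rceil$ cycles. This ends at a finite stopping time $\tau\ge t$, where $W_\tau$ is at least the product of the mass factors. Optional stopping and Jensen's inequality give $\langle W_t^{-p}\rangle\le\langle W_\tau^{-p}\rangle$. Since $I_s\le I_a^\zeta$,

$$\langle W_t(\mu)^{-p}\rangle\le K_\varepsilon e^{2\varepsilon t}(1+I_a(\mu))^{s/a}.$$

For $c\le1$,

$$P(W_\infty\le c)\le(2c)^p\langle W_t^{-p}\rangle+c^{-2}\langle(W_\infty-W_t)^2\rangle .$$

Use (8) with $t=\gamma^{-1}\ln(Dc^{-2-p})$ and rename $\varepsilon$. For every $\varepsilon>0$ we obtain

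$$P(W_\infty(\mu)\le c)\le K_\varepsilon\,c^p\,(D/c)^\varepsilon\,(1+I_a(\mu))^{s/a}.\tag{15}$$

For the disc, $I_a(\mu_r)\propto r^{-a}$ and we may take $D=e^{2Y}$. Thus, whenever $p>0$, $s<1$ and $\Lambda(p,s)<0$,

$$P(n_r\le c)\le K_\varepsilon\exp[-pX+sY+\varepsilon(X+2Y)].\tag{16}$$

The crossover also needs a bound for $-1<p<0$ and $s<0$ with $\Lambda(p,s)<0$. Let $\hat j$ and $\hat A$ be the suprema of $\det\nabla f$ and $\|\nabla f\|$ over $|z|\le\rho$. By (1) and dominated convergence, $\langle\hat j^{|p|}\hat A^{|s|}\rangle\le1$ for large $h$ and then small $\rho$.

Stop at the first step at which $r\prod\hat A_i>\rho$. This step is finite because $\langle\ln\hat A\rangle>0$. Up to it, $W(\mu_r)\le\prod\hat j_i$. Concavity of the power $|p|$ and optional stopping give

$$\langle n_r^{|p|}\rangle\le\Big\langle\prod\hat j_i^{|p|}\Big\rangle\le(r/\rho)^{|s|}.\tag{17}$$

We now use $P(c_r\le c)\le cP(n_r\le c)$ with (16), and $P(c_r\le c)\le c^{1-|p|}\langle n_r^{|p|}\rangle$ with (17). Up to the $\varepsilon$ terms, both bounds have exponent $-X-pX+sY$.

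For $Y\ge0$ and $X\ge-\alpha Y/2$, the maximum in (3) is attained on the arc $s=s(p)$, $-1\le p\le\kappa$. Every point of this arc is a limit of points allowed in (16) or (17). This proves the upper bounds in (4) and (5).

### Lower bounds

It suffices to consider sequences along which the direction of $(X,Y)$ converges, with $r\le r_0$ for a fixed $r_0$. Let $(p,s)$ now be the maximizer in (3) for the limiting direction. Then

$$(X,Y)=t(\lambda_X,\lambda_Y)+o(t),\qquad\lambda_X=\partial_p\Lambda,\quad\lambda_Y=-\partial_s\Lambda\ge0,\quad t\to\infty .$$

Fix $\varepsilon>0$. We use two kinds of steps, neither of which requires (H).

*Squeezing steps.* For a suitable fixed step length, the event

$$\|\nabla f-\tfrac13\mathrm{Id}\|\le\tfrac1{12}\quad\text{on }|z|\le r_0$$

has positive probability. We follow the method of [11]. The Cameron–Martin space of $u$ contains superpositions of the radial fields $\hat x\,\mathsf J_1(k|x|)$ over the set where $E_{\rm pot}(k)>0$. By analyticity in $k$, their closed span in $C^3$ of any disc contains these fields for all $k$, and hence the field $x$.

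Choose a field $H$ in that space close to $-x\ln3$. Add the drift $H/h_0$ during a time $h_0$, which changes the law to an equivalent one. As $h_0\to0$ the noise becomes negligible, and the map converges in probability, locally in $C^1$, to the time-one map of $H$. This proves the claim.

*Linear steps.* Call a step of length $h\ge1/\varepsilon$ good if

$$|\ln j+\lambda_Xh|\le\varepsilon h,\qquad\big|\ln\|A\|-\lambda_Yh\big|\le\varepsilon h,\qquad\sup_{|z|\le\rho}\|\nabla f-A\|\le\frac1{2\|A^{-1}\|}.$$

Weight the probability by $j^{-p}|Ae|^{-s}$, which has mean one. Then $\ln j$ and $\ln|Ae|$ are Gaussian with means $-\lambda_Xh$ and $\lambda_Yh$ and variances $O(h)$.

Given the singular values of $A$, the angle $\varphi$ has weighted density at most $K\max(1,|\cos\varphi|^{-s})$. This is integrable because $s<1$. So $\ln(\|A\|/|Ae|)$ stays bounded in probability as $h$ grows.

For large $h$ and then small $\rho$, a step is therefore good, with $|\ln|Ae|-\lambda_Yh|\le\varepsilon h$, with weighted probability at least $1/2$. Removing the weight gives

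$$P(\text{good})\ge\exp[-(p\lambda_X-s\lambda_Y+O(\varepsilon))h].$$

On a good step, $\det\nabla f/j\in[1/4,9/4]$ throughout $|z|\le\rho$. In the same disc, $|f(z)-f(z')|$ lies between $1/2$ and $3/2$ times $|A(z-z')|$.

Now require $\lceil4\varepsilon t\rceil$ squeezing steps, followed by $\lfloor t/h\rfloor$ good steps. By independence, this event has probability at least $\exp[X-\Psi-O(\varepsilon t)]$. For large $t$, the initial squeezing keeps the image of the disc within radius $\rho$ during all the good steps. At the end, the Jacobian everywhere on the disc lies between $ce^{-O(\varepsilon t)}$ and $c/4$.

Let $\mu'$ be the image of $\mu_r$. By Markov's inequality, $W'_\infty(\mu')\le4$ with probability at least $3/4$. Hence

$$P(n_r\le c)\ge\exp[X-\Psi-O(\varepsilon t)].\tag{18}$$

At fixed $r$ we have $\Psi-X=\kappa X+O(1)$. This proves the first assertion of (iii) and the Eulerian law in (5).

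For the Lagrangian law, we must also show that $n_r$ is not much smaller than $c$ on this event. Goodness is invariant under rotations, so (2) applies at each good step. Conditionally on the whole event, it gives $\langle I_a(\mu')\rangle\le e^{O(\varepsilon t)}$. The density of $\mu'$ is at most $e^{O(t)}$.

Under (H), apply (15) with any fixed admissible exponents. It gives $W'_\infty(\mu')\ge e^{-O(\varepsilon t)}$ with conditional probability tending to one. Thus (18) also holds for the event $ce^{-O(\varepsilon t)}\le n_r\le c$. Multiplying by the weight $n_r$ and letting $\varepsilon\to0$ completes the proof of (ii).

Part (i) follows. Equation (5) locates the threshold $\kappa$. For $0<p<\kappa$, integrating (16) with exponents close to $(p,s(p))$, the first slightly larger than $p$, gives $\langle n_r^{-p}\rangle\le r^{-s(p)-o(1)}$. The reverse bound follows from $\langle n_r^{-p}\rangle\ge c^{-p}P(n_r\le c)$ and (18) at $X=Y\lambda_X/\lambda_Y$.

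### Flows with a smaller exponent

To finish (iii), take $\sigma=0$ and $u=u_{\rm pot}(x)+\ell\,u_{\rm sol}(x/\ell)$. The compressibility does not depend on $\ell$.

For $u_{\rm pot}$ alone, $\ln|Ae|$ and $\ln j$ have drifts $-\mathcal C$ and $-4\mathcal C$. Take $h$ large and then $\rho$ small. With probability above $3/4$, one step maps the disc of radius $\rho$ into the disc of radius $\rho/2$, with Jacobian below $e^{-3\mathcal Ch}$.

As $\ell\to0$, the solenoidal velocity vanishes, and it contributes no divergence. Positions and $\ln J$ therefore converge in probability, at each point, to those of the potential flow. The $q$th moments of their increments are at most $K_q|x-y|^q$ uniformly in $\ell$, because the gradient variance is fixed. By Kolmogorov's criterion the convergence is uniform on the disc.

For small $\ell$, a step thus maps the disc into itself with Jacobian below $e^{-2\mathcal Ch}$, with probability at least $1/2$. Repeating such steps after finitely many squeezing steps gives

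$$P(n_r\le c)\ge K^{-1}c^{\,\ln2/(2\mathcal Ch)}.$$

Since $h$ can be arbitrarily large, the theorem is proved. ∎

## 4. Summary

For the flows satisfying (H), the most depleted regions obey a power law with one exponent at all scales, dissipative or inertial. In the cumulative sense of (5), $\Pi(n_r)\sim n_r^{\kappa-1}$ and $\Pi(c_r)\sim c_r^{\kappa}$. The lacunarity exponent of [4] is therefore $1-\kappa$. Eliminating $\mathcal C$ from Table I relates the voids to the correlation dimension of the clusters:

$$1+\kappa=\big(1-D_2^2/4\big)^{-1/2}.$$

Equation (4) also shows how an apparent exponent can depend on scale. The local exponent $\beta=1-\partial_X\Psi$ is a decreasing function of $X/Y$. It equals $1$ at $c=r^{-\alpha/2}$, passes through $0$ at $c=r^{4\mathcal C/(1-2\mathcal C)}$, and tends to $-\kappa$. At fixed $c<1$ it decreases as $r$ grows. In this model, exponents between $0$ and $1$, such as those reported in [2], belong to the crossover. By (iii), no flow of Section 2 with $\mathcal C>(2-\sqrt3)^2/2\approx0.036$ has an asymptotically linear wing.

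The results are asymptotic and of logarithmic accuracy, and they do not predict the finite-scale values $0.8$ and $0.5$. A real surface flow also has a finite correlation time, so its measured compressibility cannot be inserted directly. Matching the measured $\alpha=0.92$ instead suggests $\kappa\approx0.19$. This value could be tested with enough tracers to resolve the emptiest cells.

## References

[1] J. R. Cressman, J. Davoudi, W. I. Goldburg and J. Schumacher, New J. Phys. **6**, 53 (2004).

[2] J. Larkin, M. M. Bandi, A. Pumir and W. I. Goldburg, Phys. Rev. E **80**, 066301 (2009).

[3] J. Bec, K. Gawędzki and P. Horvai, Phys. Rev. Lett. **92**, 224501 (2004).

[4] M. Wilkinson, M. Pradas, G. Huber and A. Pumir, J. Phys. A **52**, 115101 (2019).

[5] B. Cucurull, M. Pradas and M. Wilkinson, *Lacunarity transition*, arXiv:2202.12487.

[6] Y. Le Jan, Z. Wahrsch. Verw. Gebiete **70**, 609 (1985).

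[7] P. Baxendale and T. E. Harris, Ann. Probab. **14**, 1155 (1986).

[8] G. Dimitroff and M. Scheutzow, *Dispersion of volume under the action of isotropic Brownian flows*, arXiv:0811.0276.

[9] P. Baxendale and D. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988).

[10] R. Lyons, R. Pemantle and Y. Peres, Ann. Probab. **23**, 1125 (1995).

[11] P. Baxendale and G. Dimitroff, J. Theor. Probab. **22**, 620 (2009).

[12] G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

[13] H. Kunita, *Stochastic Flows and Stochastic Differential Equations* (Cambridge University Press, 1990), Chap. 4.
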